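\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Non-existence results on geproci sets in higher dimensional projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathbb K}

\begin{document}
\maketitle

\begin{abstract}
A finite set in $PG(n,\K)$ is geproci if its general projection to a hyperplane is a complete intersection. In characteristic zero, it is an open problem whether such a set can span a space of dimension $n\geq4$. We prove that it cannot if $n\geq90$. For every $n\geq4$, we also show that the two smallest degrees of the complete intersection must satisfy $a_1\geq n-1$ and $a_2\leq a_1+1$. The proofs rest on the general form of Lam\'e's theorem.
\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic zero. A finite set $Z\subset PG(n,\K)$ is \emph{geproci} if the ideal of its projection from a general point to a hyperplane is generated by $n-1$ forms. Their degrees $a_1\leq\dots\leq a_{n-1}$ are the \emph{type} of $Z$. A complete intersection inside a hyperplane is trivially geproci, so one asks for \emph{nondegenerate} sets, those which span $PG(n,\K)$. They have $a_1\geq2$.

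For $n=3$, the study of these sets began with a question of Polizzi. Many examples are now known, among them the grids on a quadric and the root systems $D_4$, $F_4$, $H_4$; see \cite{cm,book} and the references given there. Whether there is any example with $n\geq4$ is called a major open question in \cite{book}. It is raised again in \cite{geprofi}, and it is Problem 8.1 of the recent survey \cite{survey}. The only case recorded there as excluded is the type $(2,2,2)$, see \cite[Theorem 8.32]{book}. The characteristic matters, since examples exist in every positive characteristic \cite[Theorem 3.10]{survey}.

Our approach shares a classical ingredient with the treatment of dual $3$-nets by Nagy and Pace \cite{np}. They use Lam\'e's theorem, by which a cubic through eight points of a $3\times3$ grid contains the ninth, to carry a cubic from one subconfiguration to the next. Every general projection of a geproci set obeys a theorem of the same kind, which is a linear relation among its points. We let the centre of projection move. The poles of this relation then single out a chain of subconfigurations in smaller and smaller subspaces, and we carry the vanishing of a form along this chain. The outcome is the following.

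\begin{theorem}\label{main}
Let $n\geq4$. There is no nondegenerate geproci set of type $(a_1,\dots,a_{n-1})$ in $PG(n,\K)$ in any of the following cases.
\begin{itemize}
\item[\rm(I)] $a_1\leq n-2$.
\item[\rm(II)] $a_2\geq a_1+2$.
\item[\rm(III)] $n\geq90$.
\end{itemize}
\end{theorem}

Thus nondegenerate geproci sets exist in only finitely many dimensions. This falls short of a full solution: we do not settle the range $4\leq n\leq89$, $a_1\geq n-1$,$a_2\leq a_1+1$.

Sections \ref{sec_rel} and \ref{sec_key} contain the tools. Cases (I), (II) and (III) are dealt with in Sections \ref{sec_I}, \ref{sec_II} and \ref{sec_III}. Some of the devices are borrowed. Differentiation with respect to a moving point is used as in \cite{ekl}, and it appears for unexpected cones in \cite{hmnt}. The relations of Section \ref{sec_rel} are analogous to the abelian relations of web geometry. The factor $3$ in Section \ref{sec_key} is akin to the one in the bound of \cite{agl} on invariant lines of a vector field.

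From now on, $Z$ is a nondegenerate geproci set in $PG(n,\K)$ with $n\geq4$, and
\[r=n-1,\qquad m=\sum_{i=1}^{r}(a_i-1)-1\geq2.\]

\section{The Cayley--Bacharach relation}\label{sec_rel}

Let $V=\K^{n+1}$, and fix a vector for each point of $Z$. Let $U\subseteq V$ be a subspace and $P$ its generic vector, so that the coordinates $P_i$ are indeterminates. A \emph{family} on $U$ is a form $F(P,x)$ in $x\in U$ whose coefficients are functions of $P$. It is \emph{polynomial of bidegree $(\alpha,k)$} if it has degree $k$ in $x$ and its coefficients are forms of degree $\alpha$ in $P$. It \emph{vanishes at $z$} if $F(P,z)=0$ identically.

For $v\in U$, we write $\partial_v$ for the derivative in $x$, and $D_v$ for the derivative in $P$, in the direction $v$. Put $E=\sum P_i\,\partial/\partial x_i$. The \emph{level} of $F\neq0$ is its degree minus its multiplicity at $P$. Equivalently, it is the least $j$ with $E^{j+1}F=0$. Levels add under multiplication. The families of level $0$ are the \emph{cones} with vertex $P$. We have
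\begin{equation}\label{comm}
ED_v=D_vE-\partial_v .
\end{equation}
Hence $D_v$ raises the level by at most one. Clearly, $D_v$ also preserves vanishing at a point $z$.

The cones on $V$ form a polynomial ring $R$ in $n$ variables over $\K(P)$. Those which vanish on $Z$ form an ideal generated by a regular sequence $F_1,\dots,F_r$ of degrees $a_1,\dots,a_r$. The general form of Lam\'e's theorem reads as follows, see \cite{egh}.

\begin{proposition}[Cayley--Bacharach]\label{cb}
There are nonzero $\lambda_z\in\K(P)$, $z\in Z$, such that $\sum\lambda_zf(z)=0$ for all $f\in R_m$. Up to a factor, this is the only linear relation among the values of $R_m$ on $Z$. The linear relations among the values of $R_{m-1}$ on $Z$ have coefficients $\lambda_z\,l(z)$, with $l\in R_1$.
\end{proposition}

The last assertion holds because the Hilbert function of the complete intersection is $|Z|-n$ in degree $m-1$. We take the $\lambda_z$ to be forms in $P$ of a common degree $e$, with no common factor. Fix a linear family $x_0$ whose value at $x=P$ is $1$, and define
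\[\mu(h)=\sum_{z\in Z}\lambda_z\,x_0(z)\,h(z),\qquad h\in R_{m-1}.\]

\begin{lemma}\label{indep}
We have $\mu\neq0$, and $Z$ imposes independent conditions on the forms of degree $m$ on $V$.
\end{lemma}
\begin{proof}
If $\mu=0$, then Proposition \ref{cb} gives $l\in R_1$ with $x_0=l$ on $Z$. Since $x_0-l\neq0$, the set $Z$ would be degenerate. A linear relation on $Z$ valid for all forms of degree $m$ is valid for cones, so it is proportional to $(\lambda_z)$. Applied to $x_0h$, it would give $\mu=0$.
\end{proof}

Let $\dim U=d+1\geq3$, let $\emptyset\neq S\subseteq Z\cap U$, and let $s\geq1$. A \emph{relation of order $s$} on $S$ in $U$ consists of nonzero homogeneous rational functions $\nu_z$ on $U$, $z\in S$, with two properties.
\begin{itemize}
\item[(R1)] For general $P\in U$, we have $\sum_{z\in S}\nu_z(P)f(z)=0$ for every form $f$ on $U$ of degree $m$ and level at most $s-1$ at $P$.
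\item[(R2)] $\deg\nu_z=s-m-d$, and $\nu_z(P+tz)=\nu_z(P)$ for all $t$.
\end{itemize}

\begin{lemma}\label{normal}
There is a relation of order $1$ on $Z$ in $V$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a variable linear form on $V$. The sum $\sum\lambda_z(P)\varphi(z)^m$ vanishes whenever $\varphi(P)=0$. Hence
\[\sum_z\lambda_z(P)\,\varphi(z)^m=\varphi(P)\,Q(P,\varphi),\]
where $Q$ has degree $e-1$ in $P$ and $m-1$ in $\varphi$. First apply $\sum_i\partial^2/\partial P_i\partial\varphi_i$ to this identity. Then, separately, differentiate it in $\varphi$ in the direction $x_0$. With $c=e+m+n-1$, we obtain for $\varphi(P)=0$
\[m\sum_z(D_z\lambda_z)\,\varphi(z)^{m-1}=cQ,\qquad m\sum_z\lambda_z\,x_0(z)\,\varphi(z)^{m-1}=Q.\]
The powers $\varphi^{m-1}$ with $\varphi(P)=0$ span $R_{m-1}$. By Proposition \ref{cb}, there is $l\in R_1$ with $D_z\lambda_z-c\lambda_zx_0(z)=\lambda_zl(z)$ for all $z$. So the linear family $\eta=cx_0+l$ satisfies
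\[\eta(z)=D_z\lambda_z/\lambda_z\quad(z\in Z),\qquad \eta(P)=c.\]
We regard $\eta$ as a rational $1$-form on $V$. As $Z$ spans $V$, its coefficients are homogeneous of degree $-1$ and have at most simple poles.

Let $\Delta:\delta=0$ be an irreducible polar hypersurface of $\eta$. Let $\theta$ be $\delta\eta$ with its coefficients restricted to $\Delta$, and let $o_z$ be the order of $\lambda_z$ along $\Delta$. Then $\theta(z)=o_zD_z\delta$. The set $Z_0=\{z\mid o_z=0\}$ is not empty. For general $P\in\Delta$, we have $\sum_{Z_0}\lambda_z(P)\varphi(z)^m=0$ whenever $\varphi(P)=0$. If $P$ were outside the span of $Z_0$, then $\varphi$ would be arbitrary on that span, against Lemma \ref{indep}. So the span of $Z_0$ contains $\Delta$.

Now $\theta$ vanishes on $Z_0$, and $\theta\neq0$. Therefore $\Delta$ is the hyperplane spanned by $Z_0$, and $\theta$ is proportional to $d\delta$. Evaluation at any $w\in Z\setminus\Delta$ gives $\theta=o_w\,d\delta$.

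Let $\rho$ be the product of the forms $\delta^{o_w}$ over all such $\Delta$. The coefficients of $\eta-d\rho/\rho$ have no poles and have degree $-1$, so $\eta=d\rho/\rho$. By Euler's formula, $\deg\rho=\eta(P)=c$. The functions $\nu_z=\lambda_z/\rho$ satisfy (R1), have degree $e-c=1-m-n$, and are annihilated by $D_z$.
\end{proof}

\begin{lemma}\label{residue}
Let $(\nu_z)$ be a relation of order $s$ on $S$ in $U$.
\begin{itemize}
\item[\rm(a)] We have $s\leq m$. The poles of $\nu_z$ lie along hyperplanes of $U$ through $z$, and their orders add up to at least $m+d-s>0$.
\item[\rm(b)] Let $d\geq3$, and let $\Delta$ be one of these hyperplanes. Let $p$ be the largest pole order along $\Delta$ of the $\nu_w$, $w\in S$, and let $S_\Delta$ be the set of points $w$ which attain it. Then $S_\Delta$ has a relation of order $s+p-1$ in $\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
If $s>m$, then (R1) holds for all forms of degree $m$, against Lemma \ref{indep}. Let $\Delta:\delta=0$ be any irreducible polar hypersurface of $\nu_z$, and define $p$ and $S_\Delta$ as in (b). By (R2), if $\nu_w$ has a pole along $\Delta$, then $\Delta$ is invariant under translation by $w$. So $\Delta$ contains $z$, as well as the span of $S_\Delta$.

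Let $\nu_w^0$ be the restriction of $\delta^p\nu_w$ to $\Delta$. For general $P_0\in\Delta$, specialization of (R1) gives $\sum_{S_\Delta}\nu^0_w(P_0)\varphi(w)^m=0$ whenever $\varphi(P_0)=0$. As in the previous proof, $P_0$ lies in the span of $S_\Delta$. Hence $\Delta$ is a hyperplane. The bound on the pole orders follows from the degree of $\nu_z$. This proves (a).

The $\nu^0_w$ have degree $(s+p-1)-m-(d-1)$ and satisfy (R2). The forms on $\Delta$ of degree $m$ and level at most $s+p-2$ at $P_0$ are spanned by the products
\[f=\psi_1\cdots\psi_{s-1}\;\chi_1\cdots\chi_i\;\varphi_1\cdots\varphi_{m-s-i+1},\qquad i\leq p-1,\]
of linear forms, where each $\varphi_h$ vanishes at $P_0$. Take $u\in U$ with $\delta(u)=1$, extend these linear forms to $U$ by letting them vanish at $u$, and put $P=P_0+\varepsilon u$.

Replace each $\chi_h$ by $\varepsilon\chi_h-\chi_h(P_0)\delta$, which vanishes at $P$. The new product has level at most $s-1$ at $P$, and it equals $\varepsilon^if$ on $\Delta$. Apply (R1) to it, multiply by $\varepsilon^{p-i}$, and set $\varepsilon=0$. The points outside $\Delta$ contribute nothing, since their $\nu_w$ have no pole along $\Delta$. What remains is $\sum_{S_\Delta}\nu_w^0(P_0)f(w)=0$.
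\end{proof}

\begin{lemma}\label{bounds}
An irreducible plane curve of degree $g$ contains at most $a_rg$ points of $Z$. Every relation has order $s\leq a_{r-1}+a_r-2$.
\end{lemma}
\begin{proof}
A general projection maps a given plane $\Pi$ isomorphically onto its image. So, for a general centre, the restrictions of $F_1,\dots,F_r$ to $\Pi$ vanish on $Z\cap\Pi$ and have finitely many common zeros. A general form of degree $a_r$ in the ideal they generate has no common component with a given curve. B\'ezout's theorem gives the first assertion.

The forms $F_1,\dots,F_{r-1}$ define a curve in the image hyperplane, so they do not all vanish on $\Pi$. Hence $Z\cap\Pi$ lies in a finite complete intersection of two plane curves of degrees at most $a_{r-1}$ and $a_r$. It therefore imposes independent conditions in every degree $\geq a_{r-1}+a_r-2$.

By Lemma \ref{residue}, a relation with $d\geq3$ yields one in a hyperplane, of no smaller order. So we may assume $d=2$. Let $\varphi$ be a linear form which vanishes at $P$ but at no point of $S$. Applying (R1) to $f\varphi^{m-s+1}$, with $f$ arbitrary of degree $s-1$, we see that $S$ imposes dependent conditions in degree $s-1$. Thus $s-1\leq a_{r-1}+a_r-3$.
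\end{proof}

\section{$a_1\leq n-2$}\label{sec_I}

Let $J\subset R$ be the ideal generated by all $\partial_vF_i$, $v\in V$.

\begin{lemma}\label{jac}
The functional $\mu$ vanishes on $J_{m-1}$.
\end{lemma}
\begin{proof}
By \eqref{comm}, $G=D_vF_i+x_0\partial_vF_i$ is a cone of degree $a_i$. On $Z$ it agrees with $x_0\partial_vF_i$. So for $h\in R_{m-a_i}$ we have $\mu(h\,\partial_vF_i)=\sum\lambda_zG(z)h(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(I)]
Every component of the variety $F_1=\dots=F_i=0$ contains a point of the projection of $Z$. At such a point, the differentials of $F_1,\dots,F_r$ are independent. By Euler's formula, the common zeros of the partial derivatives of $F_1,\dots,F_i$ lie on that variety, and we have just seen that they contain none of its components. So these derivatives generate an ideal of height at least $i+1$, and their degrees are at most $a_i-1$.

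Consequently, $J$ contains a regular sequence of $n$ forms of degrees
\[a_1-1,\ a_1-1,\ a_2-1,\ \dots,\ a_r-1.\]
The quotient of $R$ by this sequence vanishes above the degree
\[(a_1-2)+\sum_{i=1}^r(a_i-2)=m-1+(a_1-r).\]
If $a_1\leq n-2=r-1$, then $J_{m-1}=R_{m-1}$. This contradicts Lemmas \ref{indep} and \ref{jac}.
\end{proof}

\section{Families of small bidegree}\label{sec_key}

In this section, $k_0$ is a positive integer such that
\begin{equation}\label{k0}
3k_0\leq m+3,\qquad k_0\leq m+4-a_{r-1}-a_r=1+\sum_{i=1}^{r-2}(a_i-1).
\end{equation}
We begin with the plane.

\begin{lemma}\label{plane}
Let $S$ have a relation of order $s$ in $U$, where $d=2$. Then no nonzero family on $U$ of degree at most $k_0$ and level at most $s$ vanishes on $S$.
\end{lemma}
\begin{proof}
We work over the algebraic closure of $\K(P)$, to which the derivations $D_v$ extend. Let $F$ be such a family, of degree $k$ and level $j\leq s$. After discarding factors, we may assume that no proper factor of $F$ vanishes on $S$.

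Suppose that $j=0$. Then $F$ consists of lines through $P$, each containing one point of $S$, so $|S|\leq k\leq m$. There is then a cone of degree $m$ which contains all points of $S$ but one, against (R1).

Hence $F=C\Psi$, where $C$ is irreducible of degree $g$ and level $i\geq1$. The set $S'=\{w\in S\mid\Psi(w)\neq0\}$ is nonempty and lies on $C$. If $f$ has degree $m-k+g$ and level at most $i-1$, then $f\Psi$ has degree $m$ and level at most $s-1$. By (R1), $S'$ imposes dependent conditions on these forms $f$.

Let $X$ be the blow-up of the plane at $P$. Write $[u,v]$ for $u$ times the class of a line minus $u-v$ times the exceptional curve. For $0\leq v\leq u$, its sections are the forms of degree $u$ and level at most $v$. We have
\[[u,v]\cdot[u',v']=uv'+u'v-vv',\qquad K_X=[-3,-2].\]
The strict transform $\tilde C$ of $C$ has class $[g,i]$. Put $M=[m-k+g,\,i-1]$. The class $M-\tilde C=[m-k,-1]$ has degree $-1$ on the fibres of the ruling of $X$, so it has no cohomology. Thus every section of $M$ on $\tilde C$ extends to $X$, and $H^1(\tilde C,\mathcal I_{S'}\otimes M)\neq0$.

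By duality on the integral curve $\tilde C$, there is a nonzero, hence injective, map from $\mathcal I_{S'}\otimes M$ to its dualizing sheaf. Comparison of Euler characteristics gives
\begin{equation}\label{lower}
|S'|\geq(M-K_X-\tilde C)\cdot\tilde C=(m-k+3)i+g-i.
\end{equation}

Normalize $C$ so that one of its coefficients is $1$. If all its coefficients lie in $\K$, then $P\notin C$ and $i=g$. Lemma \ref{bounds} and \eqref{lower} give $m-k+3\leq a_r$, against the second condition in \eqref{k0}.

Otherwise $C'=D_vC\neq0$ for some $v$. This family has degree $g$ and level at most $i+1$, and it vanishes on $S'$. It is not proportional to $C$, since the normalized coefficient has become $0$. By B\'ezout's theorem,
\[|S'|\leq g^2-(g-i)(g-i-1)=(2g-i)i+g-i.\]
With \eqref{lower}, this gives $m+3\leq k+2g-i\leq3k-1$, against the first condition in \eqref{k0}.
\end{proof}

In higher dimension, we need control of the degree in $P$ as well.

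\begin{proposition}\label{key}
Let $S$ have a relation of order $s$ in $U$, where $d\geq2$. Let $F$ be a polynomial family on $U$ of bidegree $(\alpha,k)$ and level at most $j$, with
\[j\leq s,\qquad k\leq k_0,\qquad\alpha+j\leq k_0.\]
If $F$ vanishes on $S$, then $F=0$.
\end{proposition}
\begin{proof}
We use induction on $d$, starting from Lemma \ref{plane}. Let $d\geq3$. Take a counterexample $F$ for this $S$ with $k$ minimal, and let $j$ be its exact level. Clearly $k\geq1$.

Let $\Delta:\delta=0$ be a polar hyperplane of some $\nu_z$, and let $p$ be as in Lemma \ref{residue}. Choose $u$ with $\delta(u)=1$, and expand
\[F(P_0+\varepsilon u,x)=\sum_i\varepsilon^iG_i(P_0,x),\qquad P_0,x\in\Delta.\]
Here $G_i$ is the restriction of $D_u^iF/i!$ to $\Delta$. It is a polynomial family of bidegree $(\alpha-i,k)$ and level at most $j+i$, and it vanishes on $S_\Delta$. By Lemma \ref{residue}(b) and induction, $G_i=0$ whenever $j+i\leq s+p-1$. Since $z\in\Delta$, it follows that
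\begin{equation}\label{div}
\delta(P)^{\,p+s-j}\ \text{ divides }\ (\partial_vF)(P,z)\quad\text{for all }v\in\Delta.
\end{equation}

\smallskip
\emph{Case $j=0$.} The $\partial_vF$ are cones of bidegree $(\alpha,k-1)$, not all zero. By the minimality of $k$, there is $z\in S$ at which they do not all vanish. Let $\Delta$ be a polar hyperplane of $\nu_z$. Writing $P=P_0+\delta(P)u$, the equation $EF=0$ becomes $\delta(P)\,\partial_uF=-\partial_{P_0}F$. Together with \eqref{div}, this shows that $\delta(P)^{p+s-1}$ divides $(\partial_vF)(P,z)$ for every $v\in U$. We add up over the polar hyperplanes of $\nu_z$. By Lemma \ref{residue}(a),
\[\alpha\geq(m+d-s)+(s-1)>k_0,\]
a contradiction.

\smallskip
\emph{Case $j\geq1$.} The family $EF$ is nonzero, of bidegree $(\alpha+1,k-1)$ and level $j-1$. By the minimality of $k$, there is $z\in S$ with $(EF)(P,z)\neq0$. Let $\Delta_1,\dots,\Delta_N$ be the polar hyperplanes of $\nu_z$, with the numbers $p_1,\dots,p_N$ of Lemma \ref{residue}(b). Put $o_h=p_h+s-j\geq p_h$. Then
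\begin{equation}\label{sum}
\sum p_h\geq m+d-s,\qquad\sum o_h\geq m+d-j.
\end{equation}
Take a general line $P(t)=v+tv'$. It meets the $\Delta_h$ at distinct finite values $t_h$. The polynomials
\[A(t)=(\partial_vF)(P(t),z),\qquad B(t)=(\partial_{v'}F)(P(t),z)\]
have degree at most $\alpha$, and $A+tB=(EF)(P(t),z)\neq0$. By \eqref{div} for the vector $P(t_h)$,
\[(t-t_h)^{o_h}\ \text{ divides }\ A+t_hB.\]
Hence $A+tB$ vanishes at $t_h$. Moreover, the Wronskian
\[W=AB'-A'B=(A+t_hB)B'-(A+t_hB)'B\]
vanishes at $t_h$ to order at least $o_h-1$.

If $W\neq0$, then $\deg W\leq2\alpha-2$, and so
\[\sum o_h\leq(\alpha+1)+(2\alpha-2)\leq3(k_0-j)-1\leq m+2-3j.\]
This contradicts \eqref{sum}.

If $W=0$, then $A$ and $B$ are scalar multiples of one nonzero polynomial of degree at most $\alpha$. So is $A+t_hB$, and the scalar is nonzero for all $h$ with at most one exception. After renumbering, $\sum_{h\geq2}o_h\leq\alpha$. By \eqref{sum}, $p_1\geq m+d-s-\alpha$. Since $d\geq3$ and $\alpha\leq k_0-1$, Lemma \ref{residue}(b) gives a relation in $\Delta_1$ of order
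\[s+p_1-1\geq m+d-1-\alpha\geq m+3-k_0\geq a_{r-1}+a_r-1.\]
This contradicts Lemma \ref{bounds}.
\end{proof}

Combining this with Lemma \ref{normal}, we get the statement which is used in the remaining two cases.

\begin{theorem}\label{nocone}
If $k_0$ satisfies \eqref{k0}, then no nonzero polynomial family of cones on $V$ of bidegree $(\alpha,k)$, with $\alpha,k\leq k_0$, vanishes on $Z$. \qed
\end{theorem}

\section{$a_2\geq a_1+2$}\label{sec_II}

We may take $F=F_1$ to be polynomial of bidegree $(\alpha,a_1)$, with no common factor among its coefficients.

\begin{lemma}\label{plucker}
If $a_2\geq a_1+2$, then $\alpha=a_1$.
\end{lemma}
\begin{proof}
Put $D=\sum x_i\,\partial/\partial P_i$. Then $DF$ vanishes on $Z$. From $EF=0$ and Euler's formula, we get $EDF=(\alpha-a_1)F$. Hence $DF-(\alpha-a_1)x_0F$ is a cone of degree $a_1+1$ which vanishes on $Z$. As $a_2>a_1+1$, it is a multiple of $F$. Thus $DF=lF$ for a linear family $l$.

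By Gauss's lemma, the coefficients of $l$ are polynomials in $P$. They are homogeneous of degree $-1$, so $l=0$. It follows that $(\alpha-a_1)F=EDF=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(II)]
Since $r\geq3$, we have
\[m+3\geq(a_1-1)+2(a_1+1)+2>3a_1,\qquad a_1\leq1+\sum_{i=1}^{r-2}(a_i-1).\]
So $k_0=a_1$ satisfies \eqref{k0}. By Lemma \ref{plucker}, the family $F_1$ contradicts Theorem \ref{nocone}.
\end{proof}

\section{$n\geq90$}\label{sec_III}

Here the forbidden family is found by counting. Let $H$ be the Hilbert function of the general projection of $Z$, and put $r_k=\dim R_k=\binom{k+r}{r}$, with $r_k=0$ for $k<0$.

\begin{lemma}\label{count}
Let $1\leq k\leq\alpha$. If
\[\frac{H(k)}{r_k}<\frac{\alpha+1-k}{\alpha+1},\]
then a nonzero polynomial family of cones of bidegree $(\alpha,k)$ vanishes on $Z$.
\end{lemma}
\begin{proof}
The operator $E$ maps bidegree $(\alpha,k)$ to bidegree $(\alpha+1,k-1)$. Its kernel has dimension at least
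\[\binom{\alpha+n}{n}\binom{k+n}{n}-\binom{\alpha+1+n}{n}\binom{k-1+n}{n}=\binom{\alpha+n}{n}\,r_k\,\frac{\alpha+1-k}{\alpha+1}.\]
There are $H(k)$ points of $Z$ such that every element of $R_k$ which vanishes at them vanishes on $Z$. Each of these points imposes at most $\binom{\alpha+n}{n}$ linear conditions on the kernel.
\end{proof}

\begin{lemma}\label{hilb}
For all $k\geq0$ and $q\leq r$, we have
\[\frac{H(k)}{r_k}\leq\prod_{i=1}^q\bigl(1-f(a_i)\bigr),\qquad\text{where}\quad f(a)=\prod_{j=1}^{r}\max\Bigl\{0,\,1-\frac a{k+j}\Bigr\}.\]
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_n$ be the variables of $R$, and let $I$ be a monomial ideal. Give the pair $(y^\beta,y^\beta y_i)$ the weight $\beta_i+1$. A monomial of degree $k$ sends out total weight $k+n$, and one of degree $k+1$ receives total weight $k+1$. Hence $(k+n)\dim I_k\leq(k+1)\dim I_{k+1}$. As $(k+n)r_k=(k+1)r_{k+1}$, the quotient $\dim(R/I)_k/r_k$ is nonincreasing in $k$.

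Let $h_i$ be the Hilbert function of $R/(F_1,\dots,F_i)$. It is also that of $R/(y_1^{a_1},\dots,y_i^{a_i})$. Since $f(a)=r_{k-a}/r_k$ for integers $a\geq0$, we obtain
\[h_i(k)=h_{i-1}(k)-h_{i-1}(k-a_i)\leq h_{i-1}(k)\bigl(1-f(a_i)\bigr).\]
Finally, $H(k)\leq h_q(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(III)]
Put $q=r-2=n-3\geq87$, and write $\sum_{i\leq q}(a_i-1)=q\xi$, so that $\xi\geq1$. Let
\[\alpha=\Bigl\lfloor\frac{q\xi+4}{3}\Bigr\rfloor,\qquad k=\Bigl\lfloor\frac{7(\alpha+1)}{8}\Bigr\rfloor.\]
Since $m+3\geq q\xi+4$, the number $k_0=\alpha$ satisfies \eqref{k0}. Also $1\leq k\leq\alpha$ and $(\alpha+1-k)/(\alpha+1)\geq1/8$. In view of Theorem \ref{nocone} and Lemma \ref{count}, it suffices to show that $H(k)/r_k<1/8$.

The function $f$ is convex on $[0,\infty)$, being a product of nonnegative, nonincreasing convex functions. The mean of $a_1,\dots,a_q$ is $a=\xi+1$. Lemma \ref{hilb} and Jensen's inequality give
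\[H(k)/r_k\leq\exp\bigl(-qf(a)\bigr).\]
From $k\geq7\alpha/8\geq7(q\xi+2)/24$ and $\xi\geq1$, we get $k-a\geq(7q-34)\xi/24$. Hence, for $q\geq87$,
\[\frac r{k-a}\leq\frac{24(q+2)}{(7q-34)\,\xi}\leq\frac\gamma\xi,\qquad\gamma=3.72.\]
Using $\ln(1+y)\leq y$ and $\ln(1+y)\leq y/\sqrt{1+y}$ for $y\geq0$, we find
\[-\ln f(a)\leq\sum_{j=1}^r\frac a{k-a+j}\leq a\ln\Bigl(1+\frac r{k-a}\Bigr)\leq\frac{\gamma(\xi+1)}{\sqrt{\xi^2+\gamma\xi}}\leq\gamma.\]
The last step holds because $\gamma\xi\geq2\xi+1$. Therefore
\[qf(a)\geq87\exp(-3.72)>2.1>\ln8,\]
and the theorem is proved.
\end{proof}

Only the numerical estimate in this last proof requires $n$ to be large. For every $n\geq4$, Theorem \ref{nocone} and Lemma \ref{count} exclude any further type for which the inequality of Lemma \ref{count} holds with some $k\leq\alpha\leq k_0$.

\end{document}
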